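# Brooks' theorem for fractional balanced colouring and fractional vertex-arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertices of a subcubic graph can be partitioned into three feedback vertex sets if and only if the graph contains none of eight graphs, each on at most eight vertices. For Δ ≥ 4, we prove that every K_{Δ+1}-free graph of maximum degree at most Δ has Δ induced forests covering every vertex twice. We then determine, for every Δ ≥ 3, all signed graphs of maximum degree at most Δ whose fractional balanced chromatic number exceeds Δ/2. For Δ = 3 this replaces the bound 5/3 of Hu et al. by the optimal bound 3/2 outside five explicit obstructions. It also proves their (8,5)-colouring conjecture and answers their two questions on critical graphs.

## 1. Introduction

Graphs are finite and simple unless called multigraphs.

A *forest (p,q)-colouring* of G is a list of p vertex sets, each inducing a forest, such that every vertex lies in at least q of them. The *fractional vertex-arboricity* va_f(G) is the infimum of p/q over such colourings (see [2]).

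In a signed graph (G,σ), a vertex set is *balanced* if it induces no negative cycle. Replacing forests by balanced sets defines *balanced (p,q)-colourings* and the *fractional balanced chromatic number* χ_fb(G,σ). A forest colouring is a balanced colouring for every signature.

Let K₄• denote K₄ with one edge subdivided once.

### Previous results

Hu, Kuffner, Li, Naserasr, Wang, Wang and Yu [6] proved that every connected signed subcubic graph not switching equivalent to (K₄,−) has a balanced (5,3)-colouring. The value 5/3 is attained by K₄• with all faces negative. They conjectured that excluding this signed subgraph as well guarantees a balanced (8,5)-colouring. They also asked whether there are infinitely many critical examples with value 5/3, or with value 8/5.

For general Δ ≥ 3, Kronk and Mitchem [8] proved that a K_{Δ+1}-free graph of maximum degree at most Δ can be partitioned into ⌈Δ/2⌉ induced forests. For odd Δ this gives only (Δ+1)/2, the value of K_{Δ+1} itself.

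More is known about finding a single large set:

- Zheng and Lu [14] showed that connected triangle-free cubic graphs on n ≠ 8 vertices have an induced forest on at least 2n/3 vertices.
- Chen, Li and Wang [5] showed that 2-edge-connected signed subcubic graphs, with five exceptions, have frustration index at most n/3. By [13], this is equivalent to having a balanced set of size at least 2n/3.
- For larger degrees, see Punnim [11] and Kogan [7].

Results of this kind do not give upper bounds on the fractional parameters.

### New results

An *obstruction* is one of the following eight graphs: K₄, K₄•, K₃,₃, or one of the five connected cubic graphs on eight vertices. A *feedback vertex set* is a vertex set meeting every cycle.

**Theorem 1.** The vertices of a subcubic graph can be partitioned into three feedback vertex sets if and only if the graph contains no obstruction as a subgraph.

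Parts may be empty. Taking complements, such a partition is equivalent to a forest (3,2)-colouring.

**Theorem 2.** Let Δ ≥ 4. Every K_{Δ+1}-free graph of maximum degree at most Δ has a forest (Δ,2)-colouring.

For even Δ, Theorem 2 follows from [8]. The odd case is the new one.

Call a signed graph *Δ-exceptional* if it is switching equivalent to (K_{Δ+1},−), or if Δ = 3 and it is one of the following, with all facial cycles negative:

- K₄•;
- one of the three connected planar cubic graphs on eight vertices.

The five 3-exceptional signed graphs are the exceptions found in [5].

**Theorem 3.** Let Δ ≥ 3 and let (G,σ) have maximum degree at most Δ. The following are equivalent:

1. (G,σ) has a balanced (Δ,2)-colouring.
2. χ_fb(G,σ) ≤ Δ/2.
3. (G,σ) has no Δ-exceptional subgraph.

**Theorem 4.** Let G be a connected subcubic graph.

(a) The value of va_f(G) is 2 if G = K₄, is 5/3 if G contains K₄•, and is 8/5 if G is cubic on eight vertices. Otherwise va_f(G) ≤ 3/2.

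(b) If (G,σ) contains a 3-exceptional graph on 4, 5 or 8 vertices, then χ_fb(G,σ) is 2, 5/3 or 8/5, respectively. Otherwise χ_fb(G,σ) ≤ 3/2.

(c) If (G,σ) contains no 3-exceptional graph on 4 or 5 vertices, then it has a balanced (8,5)-colouring.

Part (c) is the conjecture of [6]. Part (b) answers both questions of [6] negatively: up to switching, there is exactly one critical signed subcubic graph with value 5/3, and there are exactly three with value 8/5. Part (a) includes the subcubic case of the conjecture in [2] that triangle-free planar graphs have va_f ≤ 8/5.

The bound Δ/2 is attained by infinitely many connected graphs. If G contains K_Δ, then va_f(G) ≥ χ_fb(G,−) ≥ Δ/2, because a balanced set contains at most two vertices of that clique.

### Conventions

A colouring of the vertices with 1, 2, 3, not necessarily proper, is *good* if every cycle receives all three colours. A graph is *good* if it has a good colouring. Theorem 1 characterises the good subcubic graphs.

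A *block* is a maximal 2-connected subgraph; bridges are not counted as blocks. In a subcubic graph, two cycles sharing a vertex share an edge. So the blocks are vertex-disjoint and can be coloured independently. For subcubic graphs on at least three vertices, 2-connectivity and 2-edge-connectivity coincide.

A cubic subgraph of a subcubic graph is a union of components, and at most one edge leaves a copy of K₄•. All obstructions are 2-connected. Hence every obstruction in a subcubic graph is a block.

The *diamond* is K₄ minus an edge. Its two vertices of degree 2 are its *tips*, and the other two are its *centres*.

## 2. The obstructions

No obstruction is good:

- K₄ and K₄• have fewer than six vertices and no feedback vertex set of size 1.
- In K₃,₃, the feedback vertex sets of size at most 2 are the pairs within one side. Three such pairs cannot partition the vertices.
- Deleting two vertices from a cubic graph on eight vertices leaves at least six edges on six vertices. So every feedback vertex set has size at least 3.

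We use the following labels.

- K₄• is a diamond with tips x, w and centres y, z, together with a vertex t adjacent to x and w.
- K₃,₃ has sides {a₁,a₂,a₃} and {b₁,b₂,b₃}.
- W₁ consists of the diamond above, a primed copy of it, and the edges xx′, ww′.
- W₂ has triangles a₁a₂a₃, b₁b₂b₃ and edges a₁b₁, cd, ca₂, cb₂, da₃, db₃.
- W₃ is the cube, with cycles a₁a₂a₃a₄, b₁b₂b₃b₄ and edges aᵢbᵢ.
- W₄ has a triangle t₁t₂t₃ and edges tᵢmᵢ, amᵢ, bmᵢ for i = 1, 2, 3.
- W₅ has vertex set ℤ₈, with i adjacent to i±1 and i+4.

The graphs W₁,…,W₅ form the well-known list of connected cubic graphs on eight vertices. The planar ones are W₁, W₂, W₃.

A *splitting* of G is a vertex partition (P,S,T) such that S and T are feedback vertex sets and G−P has exactly one cycle Z. Each row below is a splitting, as can be checked directly.

| Graph | P | S | T | Z |
|---|---|---|---|---|
| K₄• | y | x, w | z, t | txzw |
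| K₄• | x | y, t | z, w | wyz |
| K₃,₃ | a₃, b₃ | a₁, a₂ | b₁, b₂ | a₁b₁a₂b₂ |
| W₁ | y, y′ | x, w, z′ | x′, w′, z | xzww′z′x′ |
| W₁ | x, y′ | x′, w′, y | w, z, z′ | wyz |
| W₂ | c, b₃ | b₁, a₂, d | b₂, a₁, a₃ | a₁a₂a₃ |
| W₂ | a₁, b₂ | b₁, a₂, d | a₃, b₃, c | a₂a₃dc |
| W₂ | a₃, b₃ | b₁, a₂, d | a₁, b₂, c | a₁a₂cb₂b₁ |
| W₃ | a₁, a₃ | b₁, b₃, a₂ | b₂, b₄, a₄ | b₁b₂b₃b₄ |
| W₄ | a, t₁ | b, t₂, m₃ | m₁, m₂, t₃ | bm₂t₂t₃m₃ |
| W₄ | m₁, t₂ | a, b, t₁ | m₂, m₃, t₃ | am₂bm₃ |
| W₄ | m₁, m₂ | a, t₁, m₃ | b, t₂, t₃ | t₁t₂t₃ |
| W₅ | 0, 3 | 1, 4, 6 | 2, 5, 7 | 1265 |
| W₅ | 0, 2 | 1, 4, 6 | 3, 5, 7 | 34567 |

Call a cycle *special* if it is the cycle Z of some splitting. Applying automorphisms to the table gives four facts.

**(O1)** In every obstruction other than K₄, every edge lies on a special cycle.

**(O2)** In K₄•, W₁, W₂ and W₃, every facial cycle is special.

**(O3)** Each of K₃,₃, W₄ and W₅ has three special cycles whose edge sets have empty symmetric difference. In K₃,₃ and W₄, take the three 4-cycles of a K₂,₃. In W₅, take 01234, 12345 and 0154.

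**(O4)** The vertices of each Wᵢ can be partitioned into four pairs, each of which is the set P of a splitting:

- W₁: {x,y′}, {w,z′}, {x′,y}, {w′,z};
- W₂: {c,b₃}, {d,a₂}, {a₁,b₂}, {b₁,a₃};
- W₃: {a₁,a₃}, {a₂,a₄}, {b₁,b₃}, {b₂,b₄};
- W₄: {a,t₁}, {b,t₃}, {m₁,m₂}, {m₃,t₂};
- W₅: {0,2}, {1,3}, {4,6}, {5,7}.

## 3. Extending a colouring of the degree-2 vertices

The main idea behind Theorem 1 is that, in a sparse 2-connected graph, one can almost always prescribe the colours of all vertices of degree 2.

Let H be a 2-connected subcubic graph that is not a cycle. Its vertices of degree 3 are *branch vertices*. A *thread* is a path between branch vertices whose interior vertices have degree 2. It is *long* if it has an interior vertex. Replacing each thread by an edge gives a loopless 2-edge-connected cubic multigraph H°.

We call H a *theta* if it has exactly two branch vertices. A *precolouring* of H assigns a colour from {1,2,3} to every vertex of degree 2. It *extends* if the branch vertices can be coloured so that the result is good.

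**Lemma 5.** A precolouring of H extends in each of the following cases.

(i) H is a theta and some colour appears on two different threads.

(ii) H is a subdivision of K₄ and at least two colours appear.

*Proof.* (i) Give the two branch vertices the other two colours.

(ii) Suppose colour 1 appears on a thread e and colour 2 on a thread f, possibly with e = f. Choose distinct branch vertices p ∉ e and q ∉ f. Colour p with 1, q with 2, and the other two branch vertices with 3. The only cycle avoiding p contains e, and the only cycle avoiding q contains f. Every cycle has at least three branch vertices, so it also receives colour 3. ∎

A *lens* is a cycle with exactly two branch vertices. Since H is simple, every lens contains a long thread. If H has at least four branch vertices, distinct lenses are vertex-disjoint. In that case we call two distinct lenses *twins* if all the degree-2 vertices in their union have the same colour.

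Write e(U) for the number of edges with both ends in U. Call H *sparse* if 2e(U) ≤ 3|U|−3 for every nonempty U ⊆ V(H).

**Lemma 6.** Let H be a sparse 2-connected subcubic graph with at least four branch vertices. There is a long thread e such that H°−e is 2-edge-connected. If H has a lens, then e can be chosen in a lens.

*Proof.* We need a long thread lying in no 2-edge-cut of H°. Write d(U) for the number of edges of H° leaving U.

Suppose H has a lens formed by threads e and f, with e long and with ends a and b. Every cut containing e also contains f. If {e,f} were the set of edges leaving some U with a ∈ U, then d(U∖{a}) = 1, which is impossible. So e is as required.

Now suppose H has no lens. By sparseness H has a long thread, so we are done if H° has no 2-edge-cut. Otherwise choose an inclusion-minimal U ⊆ V(H°) with d(U) = 2. Some thread e with both ends in U is long, since otherwise 2e(U) = 3|U|−2 in H.

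Suppose e leaves a set U′ with d(U′) = 2. Replacing U′ by its complement if necessary, assume U∪U′ ≠ V(H°). Submodularity gives

d(U∩U′) ≤ d(U) + d(U′) − d(U∪U′) ≤ 2.

But U∩U′ contains exactly one end of e, so it is a nonempty proper subset of U. This contradicts the minimality of U. ∎

**Lemma 7.** Let H be a sparse 2-connected subcubic graph with at least four branch vertices that is not a subdivision of K₄. Every precolouring of H without twin lenses extends.

*Proof.* We use induction on the number of branch vertices, which is even.

If there are four, then H consists of two lenses joined by two threads. The lenses are not twins, so a colour i appears on the first and a colour j ≠ i appears on the second. Give the branch vertices of the first lens the two colours other than i, and those of the second the two colours other than j. Every cycle is a lens or contains all four branch vertices, so the colouring is good.

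Suppose there are at least six. Choose e by Lemma 6, in a lens if H has one. Let a and b be its ends, and let i be a colour appearing in its interior. Give a and b the two colours other than i.

Delete the interior of e to obtain H′. This graph is sparse and 2-connected, has at least four branch vertices, and is now precoloured. Every cycle of H not in H′ contains e and so receives all three colours. It therefore suffices to extend the precolouring of H′.

If H′ is a subdivision of K₄, apply Lemma 5(ii). Otherwise the induction hypothesis applies, unless H′ has twin lenses L₁ and L₂. We rule these out.

- Suppose H has a lens. Then a and b are interior to the same thread of H′. Their colours differ, so this thread lies in neither L₁ nor L₂. Hence L₁ and L₂ are twin lenses of H, a contradiction.
- Suppose H has no lens. Then each of the disjoint cycles L₁, L₂ contains a or b. Hence a and b have the same colour, a contradiction. ∎

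## 4. Proof of Theorem 1

**Proposition 8.** Every 3-edge-connected cubic graph G that is not an obstruction is good.

*Proof.* Let g be the girth of G. If g = 4 and G contains K₂,₃, let X be a copy of K₂,₃. Otherwise let X be a shortest cycle. In both cases X is induced. The number k of edges leaving X is 3 in the first case and g in the second.

No vertex y outside X has two neighbours in X. If k = 3, at most two edges would leave X+y, so G would be K₄ or K₃,₃. If k ≥ 4, there would be a cycle through y of length at most ⌊g/2⌋+2. This forces g = 4 and a copy of K₂,₃, contrary to the choice of X.

Thus the set Y of neighbours of X outside X has exactly k vertices.

**Colouring X and Y.** We colour these vertices so that every cycle meeting X already receives all three colours.

Suppose X = x₁…x_g is a cycle, and let yᵢ ∈ Y be the neighbour of xᵢ, with indices modulo g. Colour x₁,…,x_{g−1} alternately 1 and 2, and colour x_g with 3. Give yᵢ the colour missing from xᵢ and x_{i+1}. The cycle X receives all three colours. Every other cycle meeting X contains a path yᵢxᵢx_{i+1}, so it does too. Note that y₁,…,y_{g−2} have colour 3 and the other two vertices of Y do not. If g is odd, all three colours appear on Y.

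Suppose X = K₂,₃, with sides {a,b} and {m₁,m₂,m₃}, and let yᵢ ∈ Y be the neighbour of mᵢ. Use the colour classes

{a, m₃, y₁}, {b, y₂, y₃}, {m₁, m₂}.

Every cycle inside X receives all three colours. Every other cycle meeting X contains mᵢ, yᵢ, mⱼ, yⱼ for some i ≠ j, and these four vertices carry all three colours.

In both cases at least two colours appear on Y.

**The blocks of G−X.** It remains to extend the colouring to a good colouring of each block H of G−X. Since G is 3-edge-connected, H is sparse. Every vertex of H that is already coloured has degree 2 in H.

Let s be the number of degree-2 vertices of H. This is the number of edges of G leaving H, so s ≥ 3.

Each component of G−V(X)−V(H) sends at most one edge to H, because H is a block. Let r₁ be the number of components sending one edge, and r₀ the number sending none. These components send at least two and at least three edges to X, respectively. Exactly r₁ of the degree-2 vertices of H are uncoloured. Counting the edges leaving X gives

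k ≥ (s−r₁) + 2r₁ + 3r₀ = s + r₁ + 3r₀.  (1)

The girth gives the following lower bounds.

- If H is a cycle, then s ≥ g.
- If H is a theta, summing the lengths of its three cycles gives 2(s+3) ≥ 3g.
- If H is a subdivision of K₄, summing the lengths of its four subdivided triangles gives 2(s+6) ≥ 4g.
- Two disjoint lenses contain at least 2g−4 vertices of degree 2.

**Case 1: H ≠ G−X.** By (1), 3 ≤ s ≤ k−1. So k = g ≥ 4, and G contains no K₂,₃.

Since s ≤ g−1, the graph H is not a cycle and does not have two disjoint lenses. If H were a theta, then g = 4 and s = 3. But the only triangle-free theta on five vertices is K₂,₃, so H is not a theta.

If H is a subdivision of K₄, then s ≥ 2g−6 > g−3. By (1), r₀ = 0, and hence r₁ > 0. Colour the remaining degree-2 vertices so that at least two colours appear in H, and apply Lemma 5(ii). Otherwise colour them arbitrarily and apply Lemma 7.

**Case 2: H = G−X.** Now Y is exactly the set of degree-2 vertices of H.

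Suppose H has at least four branch vertices. Twin lenses would give 2g−4 vertices of Y with the same colour. For g = 3 this is impossible, since the three colours on Y are distinct. For g ≥ 4 it is impossible, since 2g−4 ≥ k and Y is not monochromatic. So Lemma 5(ii) or Lemma 7 applies.

We may therefore assume that H is a cycle or a theta. There are three possibilities.

*X = K₂,₃.* Here H is triangle-free and s = 3, so H = K₂,₃. The vertices y₂ and y₃ have the same colour and lie on different threads. Lemma 5(i) applies.

*X and H are both cycles.* One of y₁, y₃ is at distance less than g/2 from y₂ along H. This gives a cycle of length less than g/2+3, so g ≤ 5. Also g ≠ 4, since G does not have eight vertices. So g is odd, and H already has all three colours.

*X is a cycle and H is a theta.* Here G has 2g+2 ≠ 8 vertices, so g ≥ 4. Since H is simple, Y is not contained in a single thread. So some yᵢ and y_{i+1} lie on different threads. As H is the only block to be treated, we may rotate the labels of X, before colouring, so that these are y₁ and y₂. Both then receive colour 3, and Lemma 5(i) applies. ∎

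**Proof of Theorem 1.** Necessity was shown in Section 2. For sufficiency, let G be a smallest subcubic graph that contains no obstruction and is not good. Then G is 2-connected and is not a cycle.

*Suppose G° has a 2-edge-cut.* Then V(G) has a partition (U₁,U₂), with |U₁|, |U₂| ≥ 2, crossed by exactly two edges. By 2-connectivity, these edges have no common end.

Let Hᵢ be obtained from G by identifying all vertices outside Uᵢ into a single vertex tᵢ of degree 2. Then Hᵢ is simple, subcubic, 2-connected and smaller than G. It is not cubic, so it is either good or equal to K₄•.

If H₁ and H₂ are both good, permute colours so that t₁ has colour 1 and t₂ has colour 2. Use these colourings on U₁ and U₂. A cycle crossing the cut receives colours 2 and 3 in U₁, and colour 1 in U₂. So G is good.

If, say, H₁ = K₄• and H₂ is good, assume that t₂ has colour 1. The set U₁ induces a diamond. Colour its tips 1 and its centres 2 and 3. Again G is good.

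If H₁ = H₂ = K₄•, then G = W₁. Each case is a contradiction.

*Suppose G° is 3-edge-connected.* If G is a theta, it has two long threads, and Lemma 5(i) applies to the constant precolouring. Otherwise G° is simple.

If G° is not an obstruction, it is good by Proposition 8, and so is its subdivision G.

If G° = K₄, then G has at least two vertices of degree 2, since G is neither K₄ nor K₄•. Lemma 5(ii) shows that G is good.

If G° is another obstruction, then some edge of G° is subdivided in G. By (O1), G° has a splitting (P,S,T) whose cycle Z contains this edge. Adding all subdividing vertices to P gives a partition of V(G) into three feedback vertex sets. This is the final contradiction. ∎

## 5. Proof of Theorem 2

The main case is Δ = 5. We delete an induced forest so that Theorem 1 applies to what remains. The proof uses a potential in the style of Lovász [9], and the technique of successively moving vertices between parts, as in Catlin and Lai [4], Mozhan [10] and Rabern [12]. The extra difficulty is that K₄• is not regular and need not be a component.

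Let K₆⁻ denote K₆ minus an edge.

**Proposition 9.** Let G have maximum degree at most 5 and no subgraph K₆⁻. Then V(G) has a partition (A,B) such that G[A] is subcubic and contains no obstruction, and G[B] is a forest.

*Proof.* Consider the partitions (A,B) that minimise

Φ = e(A) + e(B) − |A|.

We call A and B the *sides*. To *move* a vertex is to put it on the other side. Write d_A(v) and d_B(v) for the numbers of neighbours of v in A and in B.

Moving v from A to B changes Φ by d_B(v)−d_A(v)+1 ≤ 6−2d_A(v). Moving v from B to A changes Φ by d_A(v)−d_B(v)−1 ≤ 4−2d_B(v). Hence:

**(∗)** In every minimising partition, G[A] has maximum degree at most 3 and G[B] has maximum degree at most 2. Moving a vertex that attains the bound of its side gives another minimising partition, in which that vertex attains the bound of its new side.

A *defect* is one of the following:

- an obstruction in G[A];
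- a component of G[A] that is a diamond;
- a cycle in G[B].

Every defect is a block of its side, so defects are induced and pairwise disjoint. Every defect is also a component of its side, except that a K₄• may have one further edge at its degree-2 vertex.

A vertex of a defect Q is *full* if its degree in Q is 3, when Q lies in A, or 2, when Q lies in B. All neighbours of a full vertex on its own side lie in Q.

Call a minimising partition *optimal* if it has as few defects as possible. We show that an optimal partition has no defects, which proves the proposition.

**Claim 1.** In an optimal partition, moving a full vertex v of a defect Q gives an optimal partition in which v is again a full vertex of a defect.

The move preserves Φ and destroys Q. A new defect on the old side would have to be a diamond component of G[A]−v containing the connected graph Q−v. If Q is a component, that diamond would equal Q−v, which has odd order. If Q = K₄•, then Q−v is an induced subgraph with four vertices and four edges. So no defect is created on the old side.

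On the new side, every new defect contains v, so there is at most one. By optimality there is exactly one, say Q′, and no old defect on that side is destroyed. So the new partition is optimal.

By (∗), v is full in Q′ unless Q′ = K₄• and v is its degree-2 vertex. In that case Q′−v was a diamond component destroyed by the move, which we have just excluded. This proves Claim 1.

**Claim 2.** In an optimal partition, two nonadjacent full vertices of a defect in A have no common neighbour in B.

Suppose b is such a neighbour. Move the first vertex. By Claim 1, b now lies on a cycle of G[B]. The second vertex still has three neighbours in A, so moving it also preserves Φ. Then b has three neighbours in B, contrary to (∗). This proves Claim 2.

A *pivot* of a defect is any full vertex, except that the only pivots of K₄• are the two centres of its diamond. Every defect has at least two pivots.

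If v is a pivot of Q, we call R = Q−v a *remnant*. When Q = K₄•, the remnant is an induced 4-cycle. We say that R is *intact* in a partition if it lies on the side where Q lay and no edge joins it to the rest of that side, except that one such edge is allowed when Q = K₄•. Immediately after v is moved, R is intact.

**Claim 3.** Let R = Q−v be intact in an optimal partition. Move a full vertex u of a defect on the opposite side, and let Q′ be the new defect. If Q′ meets R, then V(Q′) = V(R)∪{u}. In particular, this holds whenever u has a neighbour in R.

Suppose first that Q ≠ K₄•, so R is a component of its side before the move. The connected graph Q′−u then lies in R. Every vertex of R not adjacent to v already has the maximum degree allowed by (∗). Since u is full in Q′, it has exactly the same neighbours in R as v. So R+u is isomorphic to Q, is 2-connected, and equals the block Q′.

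Now suppose Q = K₄•. The block Q′ meets the 4-cycle R and therefore contains it. If Q′ has a vertex outside R+u, then it has at least six vertices and is cubic. So four edges of Q′ leave R. At most three go to u, and at most one goes elsewhere. Then exactly one edge of Q′ leaves R+u, contrary to 2-connectivity.

The last assertion holds because u is full in Q′. This proves Claim 3.

**Claim 4.** In an optimal partition, no vertex b ∈ B has three or more neighbours in a defect Q in A.

Suppose otherwise. Let S be the set of full vertices of Q adjacent to b. By Claim 2, S is a clique. It is nonempty, since Q has at most two vertices that are not full. If Q = K₄•, then |S| ≥ 2, so S contains a centre. Thus in all cases S contains a pivot v.

Moving v creates a cycle through b in B. So the component of G[B] containing b is a path with ends b and b′ ≠ b. By Claim 1, every full vertex of Q adjacent to one of these ends is adjacent to both. Hence S is also the set of full vertices of Q adjacent to b′.

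Move v, and put R = Q−v. Now b and b′ are full vertices of a cycle in B. Since b has a neighbour in R, Claim 3 shows that it has exactly three. So b has four neighbours in Q, and |S| ≥ 2. Therefore b′ has a neighbour in R, and it too has four neighbours in Q.

Suppose Q = K₄•. The clique S has at most three vertices. So the neighbours of each of b and b′ in Q are the vertices of S and the degree-2 vertex. In particular, b and b′ have the same three neighbours on the 4-cycle R. Move b. Two opposite vertices of R are now full in the defect R+b and have the common neighbour b′ ∈ B. This contradicts Claim 2.

Otherwise Q is a diamond or is cubic. In the cubic case S is a clique of size 4, so Q = K₄. Either way, Q has four vertices, all adjacent to both b and b′. Since G contains no K₆⁻, the vertices b and b′ are nonadjacent. So we can move both to A without changing Φ. A vertex of S∖{v} then has four neighbours in A, contrary to (∗). This proves Claim 4.

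**A sequence of moves.** Suppose an optimal partition π₁ has a defect Q₁. Given π_h and Q_h, choose a pivot v_h of Q_h, with v_h ≠ v_{h−1} if h > 1. Move it to obtain π_{h+1}. Let Q_{h+1} be the new defect, and put R_h = Q_h−v_h. Note that v_h lies in R_{h+1}.

Since G is finite, the remnants cannot all be pairwise disjoint. Let j be least such that Q_j meets some Rᵢ with i < j, and fix such an i.

For h < l < j, the vertex v_l lies in Q_l and hence outside R_h. Moving v_l adds an edge between R_h and the rest of its side only if Q_{l+1} meets R_h. It follows that:

- Q_j lies on the same side as Qᵢ, so j ≥ i+2;
- Rᵢ is intact in π_{j−1};
- R_{i+1} lies on the opposite side and is intact in π_j.

By Claim 3, Q_j contains Rᵢ.

If Q_j lies in A, then in π_j the vertex vᵢ lies in B and has three neighbours in Rᵢ ⊆ Q_j. This contradicts Claim 4.

If Q_j lies in B, let a and b be the two ends of the path Rᵢ. Both are full in Q_j, and both are adjacent to vᵢ ∈ R_{i+1}. Claim 3, applied to b in π_j, shows that b has three neighbours in R_{i+1}. Applied instead to a, it shows that moving a creates the defect R_{i+1}+a in A, while b stays in B. This again contradicts Claim 4. ∎

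To pass to larger degrees we use the following theorem. It is usually stated for maximum degree exactly Δ; adding pendant vertices gives this form.

**Theorem (Borodin [3]; Bollobás and Manvel [1]).** Let G be K_{Δ+1}-free with maximum degree at most Δ, where Δ ≥ 3. Let Δ = p₁+p₂ with p₁, p₂ positive integers. Then V(G) has a partition (V₁,V₂) in which each G[Vᵢ] is (pᵢ−1)-degenerate and has maximum degree at most pᵢ.

**Proof of Theorem 2.** For Δ = 4, take p₁ = p₂ = 2 and use each of the two forests twice.

For Δ = 5, we use induction on |V(G)|. Suppose G contains no K₆⁻. Take (A,B) from Proposition 9. Theorem 1 gives three forests covering A twice, and we add two copies of B.

Suppose instead that a six-vertex set U spans a K₆⁻. Since G is K₆-free, U has two nonadjacent vertices x and w. Only these two can have neighbours outside U, and each has at most one. By induction G−U has a forest (5,2)-colouring, which we regard as assigning exactly two colours from ℤ₅ to each vertex.

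Give the five vertices of U∖{w} the five pairs {i,i+1}, one each, and give w the same pair as x. Each colour induces a path in U. Permute the colours on U so that x shares no colour with its outside neighbour, if it has one. Every cycle meeting both U and its complement uses the outside edge at x, so no such cycle lies in one colour class. This is a forest (5,2)-colouring of G.

For Δ ≥ 6, we use induction on Δ. Take p₁ = 2 and p₂ = Δ−2. Then G[V₁] is a forest. The graph G[V₂] has maximum degree at most Δ−2, and it contains no K_{Δ−1} because it is (Δ−3)-degenerate. Add two copies of V₁ to a forest (Δ−2,2)-colouring of G[V₂]. ∎

## 6. Signed graphs and exact values

We use two standard facts. The signs of the cycles determine a signature up to switching. Also, if every balanced set of an n-vertex signed graph has at most β vertices, then χ_fb ≥ n/β; the same bound holds for forests and va_f.

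**Proof of Theorem 3.** Clearly (1) implies (2).

*(2) implies (3).* We show that every Δ-exceptional graph has χ_fb > Δ/2.

Balanced sets of (K_{Δ+1},−) have at most two vertices, so its value is at least (Δ+1)/2.

In the exceptional K₄•, no vertex lies on all four faces. So balanced sets have at most three vertices, and the value is at least 5/3.

An exceptional cubic graph on eight vertices has six faces, all negative. Suppose two vertices u and v meet every negative cycle. Each lies on three faces, so they share no face. The symmetric difference of the three facial cycles at u then avoids both u and v. It has even degrees and negative sign product, so it contains a negative cycle, a contradiction. Hence balanced sets have at most five vertices, and the value is at least 8/5.

*(3) implies (1), for Δ ≥ 4.* By Theorem 2, we need only treat a component K_{Δ+1} that is not exceptional. Triangles generate its cycle space, so it has a positive triangle. Use this triangle twice. Arrange the other Δ−2 ≥ 2 vertices cyclically and use the Δ−2 consecutive pairs. These Δ balanced sets cover every vertex twice.

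*(3) implies (1), for Δ = 3.* By Theorem 1, we need only treat a block that is an obstruction with a non-exceptional signature.

In K₄, the product of the signs of the four triangles is positive. So a non-exceptional K₄ has two positive triangles abc and abd. Use these two sets and {c,d}.

Every other non-exceptional signed obstruction has a positive special cycle Z. This follows from (O2) in the planar cases, and from (O3) in the others. For the corresponding splitting (P,S,T), the complements of P, S and T are balanced and cover every vertex twice. ∎

**Proof of Theorem 4.** Concatenating a (p,q)-colouring and a (p′,q′)-colouring gives a (p+p′,q+q′)-colouring. Dropping one set from a (3,2)-colouring gives a (2,1)-colouring. So a (3,2)-colouring, by forests or by balanced sets, yields both a (5,3)-colouring and an (8,5)-colouring of the same kind.

The obstructions have the following forest colourings.

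- K₄ has a (2,1)-colouring.
- In K₄•, the feedback vertex sets {x,w}, {w,z}, {z,t}, {t,y}, {y,x} cover every vertex exactly twice. Their complements form a (5,3)-colouring.
- In K₃,₃, the complements of the six pairs lying within one side form a (6,4)-colouring.
- In Wᵢ, take the four splittings given by (O4). Their eight sets S and T cover every vertex exactly three times. The complements form an (8,5)-colouring.

If a connected subcubic graph contains K₄•, then each of its blocks is K₄• or is good. So it has a forest (5,3)-colouring.

Together with Theorem 1, this proves all the upper bounds in (a). The lower bounds hold because induced forests in K₄, K₄• and Wᵢ have at most 2, 3 and 5 vertices, respectively.

Part (b) follows from (a), from Theorem 3, and from the lower bounds in the proof of Theorem 3.

For (c), either G is some Wᵢ and has a forest (8,5)-colouring, or (G,σ) has a balanced (3,2)-colouring by Theorem 3. In both cases (G,σ) has a balanced (8,5)-colouring. ∎
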